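\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\B{\mathbb B}
\def\R{\mathbb R}
\def\Sp{\mathbb S}

\begin{document}

\title{The Alexandrov--Fenchel inequalities in a unit ball\\ fail for every obtuse contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weng and Xia proved sharp Alexandrov--Fenchel inequalities for convex capillary hypersurfaces in the unit ball of $\R^{n+1}$ with contact angle $\theta\le\pi/2$. We show that, unlike in a half-space, this restriction cannot be removed. For every $n\ge3$ and every obtuse angle we construct a connected, strictly convex capillary hypersurface whose top quermassintegral is smaller than that of the spherical cap enclosing the same volume. The comparison with caps also fails for every pair of quermassintegrals of orders $2\le l<k\le n$. The obstruction is a term proportional to the Euler characteristic.

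\medskip\noindent\textbf{Keywords} Capillary boundary, quermassintegral, Alexandrov--Fenchel inequality, convex hypersurface, Euler characteristic

\noindent\textbf{Mathematics Subject Classification} Primary: 52A40. Secondary: 53C42.
\end{abstract}

\section{Introduction}

This paper concerns isoperimetric problems of higher order in the closed unit ball $\B\subset\R^{n+1}$. The competitors are convex hypersurfaces meeting $\Sp^n=\partial\B$ at a fixed angle $\theta\in(0,\pi)$, and the expected solutions are spherical caps.

Among convex bodies of $\R^{n+1}$ with a given $l$-th quermassintegral, balls minimize the $k$-th one for $k>l$. These are the classical Alexandrov--Fenchel inequalities \cite{Sch}. Guan and Li \cite{GL} extended them to star-shaped $k$-convex domains. For convex bodies in the sphere and in hyperbolic space we refer to the recent papers \cite{LWZ} and \cite{WZ}.

For hypersurfaces with capillary boundary in a half-space, Wang, Weng and Xia \cite{WWX} introduced quermassintegrals and proved the inequalities with $k=n$ for $\theta\le\pi/2$. Hu, Wei, Yang and Zhou \cite{HWYZ1} obtained all pairs in that range. Mei, Wang, Weng and Xia \cite{MWWX} then showed that convexity suffices for every $\theta\in(0,\pi)$.

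In the ball, the quermassintegrals $W_0,\dots,W_n$ were introduced by Scheuer, Wang and Xia \cite{SWX} for $\theta=\pi/2$ and by Weng and Xia \cite{WeX} for capillary boundaries. We recall them in Section 2. Here $W_0$ is the enclosed volume and $(n+1)W_1$ is the capillary energy. Let $\Omega\subset\B$ be the convex domain cut off by a $\theta$-capillary hypersurface $\Sigma$, and let $\mathcal C_r$ be the convex domain cut off by a $\theta$-capillary spherical cap of radius $r$. For $0\le l<k\le n$, the Alexandrov--Fenchel inequality is the assertion
\begin{equation}\label{AF}
W_l(\Omega)\ge W_l(\mathcal C_r)\quad\Longrightarrow\quad W_k(\Omega)\ge W_k(\mathcal C_r).
\end{equation}
For $\theta\le\pi/2$ it was proved in \cite{SWX,WeX} when $k=n$ and in \cite{HWYZ2} when $l=0$. Pan and Scheuer \cite{PS} obtained the full family under a stronger notion of convexity. See \cite{GW} for the related problem in a horoball.

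The theorem of \cite{MWWX} suggests that the condition $\theta\le\pi/2$ in \cite{WeX} is only a limitation of the flow method. This raises the question whether \eqref{AF} holds for convex capillary hypersurfaces at obtuse angles. Our main theorem gives a negative answer at every such angle.

\begin{thm}\label{main}
Let $n\ge3$, $\theta\in(\pi/2,\pi)$ and $0\le l<k\le n$. In each of the following cases there is a smooth, connected, strictly convex $\theta$-capillary hypersurface in $\B$ for which \eqref{AF} fails:
\begin{itemize}
\item[\rm(a)] $k=n$ and $l=0$;
\item[\rm(b)] $l\ge1$ and $k-l$ is even;
\item[\rm(c)] $l\ge2$ and $k-l$ is odd.
\end{itemize}
In {\rm(a)} and {\rm(b)} there is $r\in(0,\infty)$ such that
\[
W_l(\Omega)=W_l(\mathcal C_r),\qquad W_k(\Omega)<W_k(\mathcal C_r).
\]
In {\rm(c)} we have $W_l(\Omega)>\sup_rW_l(\mathcal C_r)$ and $W_k(\Omega)<\sup_rW_k(\mathcal C_r)$.
\end{thm}

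Thus, for $n\ge3$, the range of angles in the theorem of Weng and Xia is optimal in the class of convex capillary hypersurfaces. The simplest example, before it is perturbed to a strictly convex one, has $n=3$ and $\cos\theta=-1/4$. It is $\Omega=\B\cap\{x_1^2+x_2^2\le1/16\}$, for which
\[
W_3(\Omega)=W_3(\mathcal C_{1/2})=\tfrac14|\B|,\qquad
|\Omega|=\tfrac{31}{256}|\B|,\qquad |\mathcal C_{1/2}|<\tfrac{16}{256}|\B| .
\]

Near the right angle the inequality cannot be repaired by a constant factor.

\begin{thm}\label{second}
Let $3\le k\le n$. Assume that $k$ is odd and $k>(n+1)/2$, or that $k$ is even and $k>2(n+1)/3$. Let $A>0$. For every obtuse $\theta$ sufficiently close to $\pi/2$ there are a connected, strictly convex $\theta$-capillary hypersurface and a radius $r$ such that
\[
W_k(\Omega)=W_k(\mathcal C_r),\qquad |\Omega|>A\,|\mathcal C_r| .
\]
\end{thm}

Our examples are perturbations of round cones and cylinders tangent to the concentric sphere of radius $|\cos\theta|$. Cylinders are familiar capillary hypersurfaces of the ball (see \cite{RS}). The new point is that their higher quermassintegrals differ from those of a flat disk by a purely topological term. This is Proposition \ref{key}, whose proof borrows from Weyl \cite{We} the idea of writing integrals over a tube as integrals of universal polynomials.

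The hypersurfaces we construct are diffeomorphic to $\Sp^i\times D^{n-i}$ with $i\ge1$. We do not decide whether \eqref{AF} holds at obtuse angles under the additional assumption that $\Sigma$ is a disk. Nor do we treat the pairs with $l\le1$ that are not listed above.

\medskip
\noindent\textit{Outline.} Section 2 contains the definitions, the first variation formula and the quermassintegrals of spherical caps. In Section 3 we construct the examples and compute their quermassintegrals. In Section 4 we compare them with caps and prove the two theorems.

\section{Preliminaries}

From now on $\theta\in(\pi/2,\pi)$, and we write
\[
\alpha=\pi-\theta,\qquad c=\cos\alpha\in(0,1),\qquad s=\sin\alpha,\qquad a_k=\frac{n+1-k}{n+1}.
\]
We fix a unit vector $e$ and put $x_0=\langle x,e\rangle$.

\subsection{Capillary hypersurfaces and their quermassintegrals}

Let $\Sigma\subset\B$ be a smooth, compact, properly embedded hypersurface which, together with a domain $E\subset\Sp^n$, bounds a domain $\Omega\subset\B$. Let $\nu$ be the unit normal pointing out of $\Omega$ and $h=d\nu$ the second fundamental form. We denote by $\sigma_k$ the elementary symmetric functions, with $\sigma_{-1}=0$, and set $H_k=\sigma_k(h)/\binom nk$.

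\begin{defn}
$\Sigma$ is $\theta$-capillary if $\langle x,\nu\rangle=-\cos\theta=c$ on $\partial\Sigma$. It is convex if $\Omega$ is convex, and strictly convex if in addition $h>0$.
\end{defn}

Let $\mu$ be the outward conormal of $\partial\Sigma$ in $\Sigma$. Let $\bar\nu$ be the outward normal of $\partial E=\partial\Sigma$ in $\Sp^n$, with second fundamental form $\hat h$ and normalized mean curvatures $\hat H_j$. Along a capillary boundary,
\[
x=s\mu+c\nu,\qquad \bar\nu=-c\mu+s\nu,\qquad \nu=cx+s\bar\nu .
\]
Differentiating $\langle x,\nu\rangle=c$ along $\partial\Sigma$ shows that $\mu$ is a principal direction (see also \cite{WX}). By the last identity, the restriction $h'$ of $h$ to $T\partial\Sigma$ is
\begin{equation}\label{hprime}
h'=c\,\mathrm{Id}+s\,\hat h .
\end{equation}

The spherical quermassintegrals of $E$ are $V_0=|E|$, $V_1=|\partial E|/n$ and
\[
V_{j+1}=\frac1n\int_{\partial E}\hat H_j+\frac{j}{n-j+1}V_{j-1},\qquad 1\le j\le n-2 .
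\]
In our notation, the quermassintegrals of \cite{WeX} are $W_0(\Omega)=|\Omega|$ and, for $0\le k\le n-1$,
\begin{equation}\label{defW}
(n+1)W_{k+1}(\Omega)=\int_\Sigma H_k+\sum_{j=0}^{k}\binom kj\frac{k-j+(n-k)c^2}{n-j}\,s^jc^{\,k-1-j}\,V_j(E).
\end{equation}
We define $W_k(\B)$ by the same formulas with $\Sigma=\emptyset$ and $E=\Sp^n$.

\subsection{The first variation formula}

The next formula is due to Weng and Xia \cite{WeX}. We include its proof to make clear that it involves no assumption on convexity or topology.

\begin{prop}\label{variation}
Along a smooth family of $\theta$-capillary hypersurfaces with normal speed $f$,
\[
\frac d{dt}W_k(\Omega_t)=a_k\int_{\Sigma_t}H_k f,\qquad 0\le k\le n .
\]
\end{prop}

\begin{proof}
The formula for $W_0$ is clear. Write the velocity as $f\nu+T$ with $T$ tangential. On $\partial\Sigma$ it is tangent to $\Sp^n$. Hence $\langle T,\mu\rangle=-cf/s$, and $\partial E$ moves with normal speed $f/s$. Differentiating $\langle x,\nu\rangle=c$ in time and using $\partial_t\nu=-\nabla f+h(T)$, we find
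\[
s\,\partial_\mu f=(1-c\,h_{\mu\mu})f .
\]

Let $0\le k\le n-1$. We use Reilly's computation \cite{Re}, keeping the boundary terms, together with $\sigma_k(h)=\sigma_k(h')+h_{\mu\mu}\sigma_{k-1}(h')$. This gives
\begin{align*}
\frac d{dt}\int_\Sigma\sigma_k(h)
&=(k+1)\int_\Sigma\sigma_{k+1}(h)f+\int_{\partial\Sigma}\big(\sigma_k(h)\langle T,\mu\rangle-\sigma_{k-1}(h')\partial_\mu f\big)\\
&=(k+1)\int_\Sigma\sigma_{k+1}(h)f-\int_{\partial\Sigma}\big(c\,\sigma_k(h')+\sigma_{k-1}(h')\big)\frac fs .
\end{align*}
By \eqref{hprime} and the binomial formula,
\[
\frac{c\,\sigma_k(h')+\sigma_{k-1}(h')}{\binom nk}=\frac1n\sum_{j=0}^k\binom kj\big(k-j+(n-k)c^2\big)s^jc^{\,k-1-j}\hat H_j .
\]
In $\Sp^n$ one has $\frac d{dt}\int\hat H_j=\int\big((n-1-j)\hat H_{j+1}-j\hat H_{j-1}\big)f/s$. Induction then yields
\[
\frac d{dt}V_j=\frac{n-j}{n}\int_{\partial E}\hat H_j\,\frac fs .
\]
So all boundary terms cancel in the derivative of \eqref{defW}, and what remains is $(n-k)\int_\Sigma H_{k+1}f$.
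\end{proof}

\subsection{Spherical caps}

Both the caps and our examples come from one construction. Let $\psi$ be positively homogeneous of degree one on $\R^{n+1}$. For $\kappa\in\R$ set
\begin{equation}\label{F}
F_\kappa(x)=\frac\kappa2(1+|x|^2)+b\,\psi(x)-c,\qquad b=\sqrt{1-2c\kappa+\kappa^2}.
\end{equation}

\begin{prop}\label{level}
Suppose that $\psi$ is smooth with $|\nabla\psi|=1$ near $\Sigma=\B\cap\{F_\kappa=0\}$. Then $\Sigma$ is a $\theta$-capillary hypersurface with $\Omega=\B\cap\{F_\kappa\le0\}$ and $\nu=\nabla F_\kappa$. If $\psi$ is convex, then $\Sigma$ is convex for $\kappa\ge0$ and strictly convex for $\kappa>0$.
\end{prop}

\begin{proof}
We have $\nabla F_\kappa=\kappa x+b\nabla\psi$ and $\langle x,\nabla\psi\rangle=\psi$. Therefore
\[
|\nabla F_\kappa|^2=\kappa^2|x|^2+2\kappa b\psi+b^2=1+2\kappa F_\kappa ,
\]
and $\langle x,\nabla F_\kappa\rangle=F_\kappa+c$ on $\Sp^n$. This proves the first assertion. If $\psi$ is convex, so is $F_\kappa-\kappa|x|^2/2$, which gives the second.
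\end{proof}

Take $\psi=x_0$ and let $\Omega^\kappa$ be the resulting domain. Then $\mathcal C_r=\Omega^{1/r}$ is the intersection of $\B$ with the ball of radius $r$ centered at $-bre$. The domain $\mathcal C_\infty:=\Omega^0=\B\cap\{x_0\le c\}$ is cut off by a flat disk. For $\kappa<0$ we obtain concave caps.

For $t\in\R$ let $\beta\in(0,\pi)$ be given by $\cot\beta=t/s$, and define
\[
g(t)=\int_{\{\xi\in\Sp^n:\ \xi_0\ge\cos\beta\}}(1-\xi_0\cos\beta)\,d\xi .
\]
The derivative of this integral with respect to $\beta$ is $\frac{n+1}{n}|\Sp^{n-1}|\sin^{n+1}\beta$. Hence $g$ is positive and strictly decreasing, and
\begin{equation}\label{decay}
g(t)\le C(n)\,(1+\max\{t,0\})^{-n-2}.
\end{equation}
For $0\le k\le n$ and $r\in(0,\infty]$ we put
\begin{equation}\label{fD}
f_k(r)=a_k\int_0^r\rho^{n-k}g(\rho-c)\,d\rho,\qquad
D_k=a_k\int_0^\infty\rho^{n-k}g(\rho+c)\,d\rho .
\end{equation}
Each $f_k$ is strictly increasing, and $0<D_k<f_k(\infty)<\infty$.

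\begin{prop}\label{caps}
For $0\le k\le n$ and $r\in(0,\infty]$,
\[
W_k(\mathcal C_r)=f_k(r),\qquad W_k(\B)-W_k(\mathcal C_\infty)=(-1)^kD_k .
\]
\end{prop}

\begin{proof}
Let $\kappa=\pm1/\rho$ with $\rho>0$. On the cap all principal curvatures equal $\kappa$. We parametrize it by its normal, so that $x=(\nu-be)/\kappa$ and $dA=\rho^n d\nu$. The condition $|x|\le1$ becomes $\nu_0\ge\cos\beta$, where
\[
\cos\beta=\frac{1-c\kappa}{b},\qquad \sin\beta=\frac{s|\kappa|}{b},\qquad\cot\beta=\frac{\rho\mp c}{s}.
\]
The normal speed with respect to the parameter $\kappa$ is $-\partial_\kappa F_\kappa$. On $\{F_\kappa=0\}$ we compute
\[
\partial_\kappa F_\kappa=\frac{c-bx_0}{\kappa}+\frac{\kappa-c}{b}x_0=\frac{c-x_0\cos\beta}{\kappa}=\frac{1-\nu_0\cos\beta}{\kappa^2}.
\]
Proposition \ref{variation} now gives
\begin{equation}\label{dk}
\frac d{d\kappa}W_k(\Omega^\kappa)=-a_k\,\kappa^k\rho^{n+2}g(\rho\mp c).
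\end{equation}

The boundary of the cap is a round $(n-1)$-sphere of radius $s/b$ at height $x_0=(c-\kappa)/b$. As $|\kappa|\to\infty$ we have $\int H_j=O(\rho^{n-j})\to0$ for $j\le n-1$, and $\int\hat H_j=O(\rho^{n-1-j})\to0$ for $j\le n-2$. Moreover $(|\Omega^\kappa|,|E|)$ tends to $(0,0)$ as $\kappa\to+\infty$ and to $(|\B|,|\Sp^n|)$ as $\kappa\to-\infty$. Thus $W_k(\Omega^\kappa)$ tends to $0$ and to $W_k(\B)$, respectively. Integrating \eqref{dk} over $(1/r,\infty)$ and over $(-\infty,0)$ yields the two formulas.
\end{proof}

\section{Convex capillary hypersurfaces with topology}

\subsection{The construction}

Fix $1\le i\le n-1$ and write $x=(x_0,x',x'')\in\R\times\R^{i+1}\times\R^{n-i-1}$. For $\varphi\in(\alpha,\pi/2]$ let
\[
\psi(x)=x_0\cos\varphi+|x'|\sin\varphi,\qquad
\Omega_{i,\varphi}=\B\cap\{\psi\le c\},\qquad \Sigma_{i,\varphi}=\B\cap\{\psi=c\}.
\]
The function $\psi$ is convex and homogeneous. Away from $\{x'=0\}$ it is smooth with $|\nabla\psi|=1$. On $\B\cap\{x'=0\}$ we have $\psi\le\cos\varphi<c$. By Proposition \ref{level}, $\Sigma_{i,\varphi}$ is therefore a convex $\theta$-capillary hypersurface.

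For $\omega\in\Sp^i\subset\R^{i+1}$ put
\[
u=\cos\varphi\,e+\sin\varphi\,\omega,\qquad u^\perp=-\sin\varphi\,e+\cos\varphi\,\omega .
\]
Every point of $\B\cap\{\psi\ge c\}$ is uniquely of the form
\begin{equation}\label{coords}
x=\tau u+z_0u^\perp+x'',\qquad \tau\ge c,\quad z=(z_0,x'')\in\R^{n-i},\quad\tau^2+|z|^2\le1,
\end{equation}
with $\omega=x'/|x'|$ and $\tau=\psi(x)$. Conversely, all these parameters occur, because
\begin{equation}\label{pos}
\tau\sin\varphi+z_0\cos\varphi\ge c\sin\varphi-s\cos\varphi=\sin(\varphi-\alpha)>0 .
\end{equation}
In particular, $\Sigma_{i,\varphi}=\{\tau=c,\ |z|\le s\}$ is diffeomorphic to $\Sp^i\times D^{n-i}$, and its normal is $\nu=u$.

\begin{rem}[Strict convexity]\label{strict}
Use this $\psi$ in \eqref{F} with $\kappa>0$ small. The zero set of $F_\kappa$ in $\B$ stays away from $\{x'=0\}$, so it is a strictly convex $\theta$-capillary hypersurface. Since $\Sigma_{i,\varphi}$ is a regular level set transversal to $\Sp^n$, these hypersurfaces converge smoothly to it as $\kappa\to0$. Hence they are connected, and all their quermassintegrals converge to those of $\Omega_{i,\varphi}$.
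\end{rem}

\subsection{The quermassintegrals}

The following identity is the heart of the paper.

\begin{prop}\label{key}
For $i\le k\le n$ and all $\varphi\in(\alpha,\pi/2]$,
\begin{equation}\label{chi}
W_k(\B)-W_k(\Omega_{i,\varphi})=\chi(\Sp^i)\,\big(W_k(\B)-W_k(\mathcal C_\infty)\big).
\end{equation}
Equivalently,
\begin{equation}\label{value}
W_k(\Omega_{i,\varphi})=f_k(\infty)-(-1)^{k-i}D_k .
\end{equation}
\end{prop}

\begin{proof}
Denote the left side of \eqref{chi} by $\Phi(\varphi)$. We show that $\Phi$ is constant and extends to a trigonometric polynomial. We then evaluate that polynomial at $\varphi=0$.

\medskip\noindent\textbf{Step 1}: $\Phi$ is constant.
By \eqref{coords}, $\Sigma_{i,\varphi}$ has area element $(c\sin\varphi+z_0\cos\varphi)^i\,d\omega\,dz$. Its principal curvatures are $\sin\varphi/(c\sin\varphi+z_0\cos\varphi)$, with multiplicity $i$, and $0$. The normal speed with respect to $\varphi$ is $\langle\partial_\varphi x,u\rangle=-z_0$.

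For $k>i$ we have $H_k=0$. For $k=i$,
\[
\int_{\Sigma_{i,\varphi}}\sigma_i(h)\,z_0=\sin^i\varphi\int_{\Sp^i}\int_{|z|\le s}z_0\,dz\,d\omega=0 .
\]
In both cases Proposition \ref{variation} gives $\Phi'=0$.

\medskip\noindent\textbf{Step 2}: a universal formula for $\Phi$.
For $y=(y_0,y'')\in\Sp^{n-i-1}$ let $v=y_0u^\perp+y''$. We regard the orthonormal pair $(u,v)$ as a function on the $(n-1)$-manifold $M=\Sp^i\times\Sp^{n-i-1}$. Then:
\begin{itemize}
\item $\Sigma$ is parametrized by $cu+tv$ with $0\le t\le s$;
\item $\Sp^n\setminus E$ is parametrized by $u\cos t+v\sin t$ with $0\le t<\alpha$;
\item $\partial E$ is parametrized by $cu+sv$, and $\bar\nu=su-cv$.
\end{itemize}
The first two parametrizations are injective for $t>0$.

Choose an orthonormal frame $\partial_1,\dots,\partial_{n-1}$ of $M$ adapted to the product. There are orthonormal vectors $e_1,\dots,e_{n-1}$, perpendicular to $u$ and $v$, with $\partial_ju=p_je_j$ and $\partial_jv=q_je_j$, where
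\begin{equation}\label{pq}
(p_j,q_j)=(\sin\varphi,\ y_0\cos\varphi)\quad(j\le i),\qquad (p_j,q_j)=(0,1)\quad(j>i).
\end{equation}
All Jacobian factors are positive for $t>0$, by \eqref{pos}. With an indeterminate $\lambda$ we therefore obtain
\begin{align*}
\sum_m\lambda^m\int_\Sigma\sigma_m(h)&=\int_M\int_0^s\prod_j\big((c+\lambda)p_j+tq_j\big)\,dt,\\
|\Sp^n\setminus E|&=\int_M\int_0^\alpha\prod_j\big(p_j\cos t+q_j\sin t\big)\,dt,\\
\sum_m\lambda^m\int_{\partial E}\sigma_m(\hat h)&=\int_M\prod_j\big(cp_j+sq_j+\lambda(sp_j-cq_j)\big).
\end{align*}

Since $k\ge1$, formula \eqref{defW} and the recursion for the $V_j$ express $W_k(\B)-W_k(\Omega)$ as a linear combination of $\int_\Sigma\sigma_{k-1}(h)$, $|\Sp^n\setminus E|$ and the integrals $\int_{\partial E}\sigma_m(\hat h)$. The coefficients depend only on $n,k,\theta$. Consequently there is a function $P$ on $(\R^2)^{n-1}$, linear in each of its $n-1$ arguments and depending only on $n,k,\theta$, such that
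\begin{equation}\label{P}
\Phi(\varphi)=\int_MP\big((p_1,q_1),\dots,(p_{n-1},q_{n-1})\big).
\end{equation}

The same parametrizations describe $\mathcal C_\infty$, with $M=\Sp^{n-1}\subset e^\perp$, $u=e$ and $v$ the position vector. In that case every pair $(p_j,q_j)$ equals $(0,1)$. Writing $P_0=P((0,1),\dots,(0,1))$, we get
\begin{equation}\label{P0}
W_k(\B)-W_k(\mathcal C_\infty)=|\Sp^{n-1}|\,P_0 .
\end{equation}

\medskip\noindent\textbf{Step 3}: evaluation.
By \eqref{pq}, the right side of \eqref{P} is a trigonometric polynomial in $\varphi$. It is constant on an interval by Step 1, hence on all of $\R$. We may thus evaluate it at $\varphi=0$, where multilinearity gives
\[
\Phi=P_0\,|\Sp^i|\int_{\Sp^{n-i-1}}y_0^i\,dy .
\]
Parametrizing $\Sp^{n-1}$ by $(y_0\omega,y'')$ with $y_0>0$ shows that
\[
|\Sp^i|\int_{\{y_0>0\}}y_0^i\,dy=|\Sp^{n-1}| .
\]
Hence $\Phi=(1+(-1)^i)\,|\Sp^{n-1}|\,P_0$. Together with \eqref{P0} this is \eqref{chi}. Formula \eqref{value} follows from Proposition \ref{caps}.
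\end{proof}

\begin{rem}
For $n=k=3$, $i=1$ and $\varphi=\pi/2$ the result can be checked directly. Here $H_2=0$, $V_0=2\pi^2c^2$, $V_1=4\pi^2cs/3$ and $V_2=2\pi^2s^2/3$. So \eqref{defW} gives
\[
4W_3=\frac{2\pi^2c}{3}\Big((2+c^2)c^2+2(1+c^2)s^2+s^4\Big)=2\pi^2c .
\]
On the other hand, $g(t)+g(-t)=|\Sp^n|$ in every dimension. Therefore
\[
f_n(\infty)-D_n=\frac1{n+1}\int_{-c}^cg=c\,|\B| ,
\]
which equals $\pi^2c/2$ when $n=3$.
\end{rem}

\section{Comparison with spherical caps}

Since $0<D_k<f_k(\infty)$, there is a unique $r_k\in(0,\infty)$ with
\[
f_k(r_k)=f_k(\infty)-D_k .
\]
For $i\le k\le n$, Proposition \ref{key} says that
\begin{equation}\label{parity}
\begin{aligned}
W_k(\Omega_{i,\varphi})&=f_k(r_k)&&\text{if $k-i$ is even},\\
W_k(\Omega_{i,\varphi})&>f_k(\infty)&&\text{if $k-i$ is odd}.
\end{aligned}
\end{equation}
Inequality \eqref{AF} would force $r_l\le r_k$ whenever $1\le l<k$ have the same parity. The radii are in fact ordered the other way.

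\begin{prop}\label{order}
We have $2c=r_n<r_{n-1}<\dots<r_1$.
\end{prop}

\begin{proof}
A shift of the variable in \eqref{fD} gives $D_n=f_n(\infty)-f_n(2c)$. Hence $r_n=2c$.

Let $1\le l<k\le n$ and set
\[
Q(\rho)=g(\rho-c)\,\mathbf 1_{\{\rho>r_l\}}-g(\rho+c).
\]
The definition of $r_l$ means that $\int_0^\infty\rho^{n-l}Q\,d\rho=0$. Since $g$ is positive and strictly decreasing, $Q<0$ on $(0,r_l)$ and $Q>0$ on $(r_l,\infty)$. The function $\rho^{l-k}-r_l^{\,l-k}$ has the opposite signs. Therefore
\[
f_k(r_k)-f_k(r_l)=a_k\int_0^\infty\rho^{n-k}Q\,d\rho
=a_k\int_0^\infty\big(\rho^{l-k}-r_l^{\,l-k}\big)\rho^{n-l}Q\,d\rho<0 ,
\]
and $r_k<r_l$.
\end{proof}

The volume is not covered by Proposition \ref{key}, and it does depend on $\varphi$. We compute it at the endpoint $\varphi=\alpha$.

\begin{prop}\label{volume}
Let $1\le i\le n-1$ and $K(c)=\lim_{\varphi\downarrow\alpha}|\Omega_{i,\varphi}|$. Then
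\begin{equation}\label{K}
K(c)=|\B|\,\frac{\int_0^ct^i(1-t^2)^{n/2}\,dt}{\int_0^1t^i(1-t^2)^{n/2}\,dt},
\end{equation}
and $K(c)>|\mathcal C_{2c}|$ for every $c\in(0,1)$.
\end{prop}

\begin{proof}
By dominated convergence, $K(c)$ is the volume of $\B\cap\{s|x'|\le c(1-x_0)\}$. Use polar coordinates $x=e+\rho\xi$ about $e$. The ball is $\{0\le\rho\le-2\xi_0\}$.

Write $(-\xi_0,|\xi'|)=\lambda(\cos\gamma,\sin\gamma)$ with $\gamma\in[0,\pi/2]$. The constraint $s|x'|\le c(1-x_0)$ becomes $\sin\gamma\le c$. The measure $d\xi$ is the product of $\sin^i\gamma\,d\gamma$ and a measure in the remaining variables. Integrating $(-2\xi_0)^{n+1}/(n+1)$, we find
\[
K(c)=C(n,i)\int_0^{\arcsin c}\cos^{n+1}\gamma\,\sin^i\gamma\,d\gamma .
\]
At $c=1$ the right side is $|\B|$. This proves \eqref{K}.

For $\kappa=1/(2c)$ we have $b=\kappa$. So $\mathcal C_{2c}$ is the intersection of $\B$ with the ball of radius $2c$ centered at $-e\in\Sp^n$. Its volume $\Lambda(c)$ satisfies $\Lambda(0)=0$, $\Lambda(1)=|\B|$ and
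\[
\Lambda'(c)=2(2c)^n\big|\{\xi\in\Sp^n:\xi_0\ge c\}\big|
=2(2c)^n|\Sp^{n-1}|\,s^n\int_0^1\frac{t^{n-1}\,dt}{\sqrt{1-s^2t^2}} .
\]
Since $K'(c)$ is a constant multiple of $c^is^n$, it follows that
\[
\frac{\Lambda'(c)}{K'(c)}=C'(n,i)\,c^{\,n-i-1}\int_0^1\frac{c\,t^{n-1}\,dt}{\sqrt{1-t^2+c^2t^2}} .
\]
This is strictly increasing in $c$. The function $K-\Lambda$ vanishes at $0$ and at $1$, so its derivative changes sign exactly once, from positive to negative. Hence $K>\Lambda$ on $(0,1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
In (a) and (b) the conclusion is equivalent to
\[
0<W_l(\Omega)<f_l(\infty),\qquad W_k(\Omega)<f_k\big(f_l^{-1}(W_l(\Omega))\big).
\]
These conditions, like those in (c), are open in $(W_l,W_k)$. By Remark \ref{strict} it suffices to verify them for one of the domains $\Omega=\Omega_{i,\varphi}$.

\medskip\noindent\textbf{Case (a)}.
Take $i=n-2\ge1$. By \eqref{parity} and Proposition \ref{order}, $W_n(\Omega)=f_n(2c)$. By Proposition \ref{volume} we can choose $\varphi$ so that $|\Omega|>f_0(2c)$. For any $\omega$, the domain $\Omega$ is a proper convex subset of $\B\cap\{\langle x,u\rangle\le c\}$, which is congruent to $\mathcal C_\infty$. Hence $|\Omega|=f_0(r)$ for some $r\in(2c,\infty)$, and $W_n(\Omega)<f_n(r)$.

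\medskip\noindent\textbf{Case (b)}.
Take $i=l$ and any $\varphi$. By \eqref{parity} and Proposition \ref{order},
\[
W_l(\Omega)=f_l(r_l),\qquad W_k(\Omega)=f_k(r_k)<f_k(r_l).
\]

\medskip\noindent\textbf{Case (c)}.
Take $i=l-1\ge1$ and any $\varphi$. Now $l-i$ is odd and $k-i$ is even. So \eqref{parity} gives
\[
W_l(\Omega)>f_l(\infty),\qquad W_k(\Omega)=f_k(r_k)<f_k(\infty).
\]
In particular, \eqref{AF} fails for every $r>r_k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{second}}]
Let $i=1$ if $k$ is odd and $i=2$ if $k$ is even. The hypothesis on $k$ reads
\begin{equation}\label{exp}
\frac{n+1}{n+1-k}>i+1 .
\end{equation}
Assume $c\le1/2$, and let $C$ denote positive constants depending only on $n$. By \eqref{fD} and \eqref{decay},
\[
f_k(r_k)=a_k\int_0^\infty\Big(\rho^{n-k}-(\rho-2c)^{n-k}\mathbf 1_{\{\rho>2c\}}\Big)g(\rho-c)\,d\rho\le Cc .
\]
Since $g\ge1/C$ on $(-\infty,1]$, we also have $f_k(r)\ge\min\{r,1\}^{n+1-k}/C$. For small $c$ it follows that $r_k\le Cc^{1/(n+1-k)}$, and therefore
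\[
|\mathcal C_{r_k}|\le|\B|\,r_k^{\,n+1}\le C\,c^{\frac{n+1}{n+1-k}} .
\]
On the other hand, \eqref{K} gives $K(c)\ge c^{\,i+1}/C$.

By \eqref{exp}, $K(c)>A|\mathcal C_{r_k}|$ for all sufficiently small $c$. For $\varphi$ close to $\alpha$ we then have
\[
W_k(\Omega_{i,\varphi})=W_k(\mathcal C_{r_k}),\qquad |\Omega_{i,\varphi}|>A|\mathcal C_{r_k}| .
\]
Finally, pass to a strictly convex perturbation $\Omega$ as in Remark \ref{strict} and put $r=f_k^{-1}(W_k(\Omega))$. As $\kappa\to0$ we have $r\to r_k$, so the strict inequality persists.
\end{proof}

\end{document}
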